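# Breakdown and revival of quantization in strongly nonlinear Thouless pumping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soliton pumping in Kerr lattices loses its quantization at intermediate nonlinearity and stops at strong nonlinearity. The evidence for this comes from simulations and experiments on particular pumps. We prove that the breakdown is universal. Once the nonlinearity strength $g$ reaches $2.94$ times the largest hopping, no branch of stable nodeless solitons can be pumped, whatever the on-site potential and the protocol. We then prove that quantized transport nevertheless returns at arbitrarily strong nonlinearity. We consider a strongly dimerized, sinusoidally driven Rice–Mele chain with fixed hoppings, a staggered potential proportional to $g$, and a frequency of order $g^{-1/3}$. A soliton in this chain moves by one unit cell per cycle, opposite to the weakly nonlinear pump. The lost intensity is $O(g^{-2/3})$ and the error in the displacement is $O(g^{-1/3})$. After half a cycle of delay, the same holds for the ground-state soliton. An additional fast drive extends the result to every nonzero dimerization.

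## 1. Introduction

A Thouless pump turns a slow periodic modulation into a quantized displacement [1]. In a Kerr medium the transported object can be a soliton, as Jürgensen, Mukherjee and Rechtsman observed in waveguide arrays [2]. At weak nonlinearity its motion has been explained through the Wannier functions of a linear band [3, 4]. At strong nonlinearity it is trapped [2, 5].

Tuloup, Bomantara and Gong [6] studied the crossover in the nonlinear Rice–Mele model. They found numerically that the soliton band crosses itself above a critical nonlinearity. The adiabatic path then ends, and quantization fails however slow the drive is. They asked whether a modified drive could restore quantized pumping, possibly even in the strongly nonlinear regime.

Related work has found fractional and anomalous soliton pumping [7, 8], proposed invariants for nonlinear bands [9], and observed a similar breakdown for other interactions [10]. The closest result to ours is the experiment of Li *et al* [11]. There, a fast modulation restores quantized pumping in a finite range beyond the transition at $g\approx2.1J_{\max}$, where $J_{\max}$ is the largest hopping. The soliton is again trapped at $g=3J_{\max}$. To our knowledge, neither a protocol-independent bound on the transition nor a proof of pumping in such a lattice as $g/J_{\max}\to\infty$ has been given.

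Here we supply both. The pumping mechanism draws on two known facts about a pair of sites. One level of a nonlinear dimer has no loop at any nonlinearity [12, 13]. Also, a chirped detuning can lock the phases of two Kerr oscillators if their coupling exceeds a threshold. This is autoresonance [14], observed in a directional coupler by Barak *et al* [15]. In a Rice–Mele chain, however, a soliton resonates with both of its neighbors and with a whole linear band at once. We show that it locks to only one neighbor, and that the radiation it leaves behind does not spoil the later steps.

Section 2 defines the model and states the pumping theorem. Section 3 proves the universal breakdown. Section 4 proves the pumping theorem, with the estimates given in three appendices. Section 5 treats weak dimerization and discusses the scope of the results, and section 6 concludes. All results are analytical.

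## 2. Nonlinear Thouless pump

We study the model of [6] on the infinite chain,

$$i\dot\Psi_n=-J_n\Psi_{n+1}-J_{n-1}\Psi_{n-1}+\big(\epsilon_n-g|\Psi_n|^2\big)\Psi_n,\qquad \sum_n|\Psi_n|^2=1, \tag{1}$$

$$J_n=J+(-1)^n\delta\sin\omega t,\qquad \epsilon_n=(-1)^nu,\qquad u=-\Delta\cos\omega t. \tag{2}$$

Here $g>0$, $J=1$ and $0<\delta\le1$. The center of mass is $\bar n=\sum_n n|\Psi_n|^2$. In the linear chain, the lower band is pumped by $+2$ sites per cycle and the upper band by $-2$.

Introduce the parameters

$$\kappa=\frac{\Delta}{g},\qquad \eta=\frac{\Delta\,\omega}{g^{2/3}},\qquad r=1-\delta+\kappa^{-2}. \tag{3}$$

The number $\eta$ is a scaled sweep rate. The number $r$ bounds the weaker hopping whenever $|u|\le g$, because then $|\sin\omega t|\ge1-\kappa^{-2}$.

We keep $\delta,\kappa,\eta$ fixed and let $g\to\infty$. The hoppings therefore stay fixed, while $\omega=(\eta/\kappa)g^{-1/3}$ tends to zero. The symbols $O_*$ and $o(1)$ refer to this limit and may depend on all the fixed data. The symbols $O$, $\lesssim$ and $\asymp$ hide absolute constants, unless a subscript shows a dependence.

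The initial state has a finite second moment and lies within $O_*(1/g)$, in $\ell^2$, of the state occupying a single site $n_0$. This includes the stationary solitons obtained by continuation from zero hopping [16]. Even $n_0$ gives the ground-state soliton considered in [6], and odd $n_0$ gives a gap soliton.

**Theorem 1.** *There are absolute constants $c,C>0$ with the following property. Fix an integer $m\ge1$ and put $t_m=m\pi/\omega$. Then*

$$1-|\Psi_{n_m}(t_m)|^2=O_*(g^{-2/3}),\qquad \bar n(t_m)-\bar n(0)=n_m-n_0+O_*(g^{-1/3}) \tag{4}$$

*in each of the following cases.*

*(a) Gap soliton: $n_0$ is odd, $r/c\le\eta\le c$, and $n_m=n_0-m$.*

*(b) Ground-state soliton: $n_0$ is even, $\eta\le c$, $r\le r_0(\eta)$, and $n_m=n_0-m+1$. Here $r_0(\eta)>0$ depends only on $\eta$.*

*(c) Fast sweep: $\kappa\ge2$, $\eta\ge Cm^2$, and $n_m=n_0$.*

Cases (a) and (b) give a displacement of $-2$ sites per cycle. They hold on open sets of parameters, which include chains whose hoppings never vanish. Case (c) shows that the upper edge of the pumping window has the correct scaling, $\Delta\omega\sim g^{2/3}$.

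## 3. Breakdown of the adiabatic path for every protocol

In this section we drop (2). The $\epsilon_n$ are arbitrary bounded real numbers and $0<J_n\le J_{\max}$. No periodicity is assumed.

A *nodeless soliton* is a solution $e^{-iEt}\psi_n$ of (1), with frozen coefficients, such that $\psi_n>0$ and $\sum n^2\psi_n^2<\infty$. By the Perron–Frobenius theorem, this class contains the ground-state solitons and their continuations for as long as $E$ stays below the linear spectrum.

Write $\Psi=e^{-iEt}(\psi+a+ib)$ with $a,b$ real. The linearized equations are

$$\dot a=L_-b,\qquad \dot b=-L_+a,\qquad L_-=H_{\rm lin}-E-g\psi^2,\qquad L_+=L_--2g\psi^2,$$

where $H_{\rm lin}$ is the linear part of (1). We call $\psi$ unstable if they have an exponentially growing mode.

**Theorem 2.** *Let $g\ge2.94\,J_{\max}$. Consider any protocol and any family of its instantaneous nodeless solitons that is continuous in the norm $(\sum(1+n^2)\psi_n^2)^{1/2}$. If $\bar n$ changes by three sites or more along the family, then the family contains an unstable soliton.*

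*Proof.* Scale $J_{\max}$ to $1$. After a translation, $\bar n$ covers the interval $[-\frac12,\frac32]$. Define

$$q_n=n+\tfrac12\quad(n\ge1),\qquad q_{1-n}=-q_n .$$

Then

$$\sum_nq_n\psi_n^2=\bar n-\tfrac12+\sum_{n\ge1}\psi_n^2-\sum_{n\le0}\psi_n^2 .$$

This is negative at $\bar n=-\frac12$ and positive at $\bar n=\frac32$. Hence $q\psi\perp\psi$ for some member of the family, which we now fix.

Since $L_-\psi=0$, every real sequence $f$ with $f\psi\in\ell^2$ satisfies

$$(f\psi,L_-f\psi)=\sum_nJ_n\psi_n\psi_{n+1}(f_{n+1}-f_n)^2. \tag{5}$$

The potential has dropped out of this expression. It shows that $L_-\ge0$, with kernel spanned by $\psi$.

Take $f=q$, whose increment is $3$ on the bond $(0,1)$ and $1$ elsewhere. Use $\psi_1\psi_2\le\frac14\psi_1^2+\psi_2^2$ and its mirror image on the bond $(-1,0)$. On all other bonds use $2\psi_n\psi_{n+1}\le\psi_n^2+\psi_{n+1}^2$. This bounds (5) by $\sum c_n\psi_n^2$, where

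$$c_1=\tfrac{19}4,\qquad c_2=\tfrac32,\qquad c_n=1\ \ (n\ge3),\qquad c_{1-n}=c_n .$$

Now add $3(\sum\psi_n^2-1)=0$ and maximize each term over $\psi_n^2$:

$$(q\psi,L_+q\psi)\le\sum_n\big[(c_n+3)\psi_n^2-2gq_n^2\psi_n^4\big]-3\le\frac1{4g}\sum_{n\ge1}\frac{(c_n+3)^2}{q_n^2}-3 .$$

Because $\sum_{n\ge3}q_n^{-2}<\sum_{n\ge3}\frac1{n(n+1)}=\frac13$, the last sum is smaller than

$$\tfrac{961}{36}+\tfrac{81}{25}+\tfrac{16}3<35.28=12\times2.94 .$$

Thus $L_+$ is negative on a vector orthogonal to $\psi$.

The rest is the argument of Vakhitov and Kolokolov [17]. The range of $L_-^{1/2}$ is dense in $\psi^\perp$, so $L_-^{1/2}L_+L_-^{1/2}$ has negative spectrum. This operator is a compact perturbation of $L_-^2\ge0$. It therefore has an eigenvalue $-\lambda^2$ with $\lambda>0$, and an eigenvector $\zeta$. The pair $a=L_-^{1/2}\zeta$, $b=-L_+a/\lambda$ grows like $e^{\lambda t}$. ∎

Any nonzero displacement per cycle exceeds three sites after enough cycles. Theorem 2 therefore excludes both integer and fractional pumping along stable nodeless branches.

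For the parameters of [6], $J_{\max}=3/2$, so the breakdown is proved for all $g\ge4.41$ and every $\Delta$. This includes the intermediate case $g=5$ examined there. The thresholds reported in [2], [6] and [11] all lie between $1.9J_{\max}$ and $2.2J_{\max}$, and that of an isolated dimer is $2J_{\max}$ [12]. Theorem 2 shows that no design of the lattice can raise them to $3J_{\max}$.

## 4. Quantized pumping by phase locking

We return to (2) and first describe the mechanism. At large $g$, a soliton on site $0$ has frequency close to $u-g$, and its neighbors have frequency close to $-u$. They resonate at $u=g/2$.

If $u$ is increasing, any transfer of intensity increases the detuning, and the soliton stays where it is. If $u$ is decreasing, a transfer can maintain the resonance, with $|\Psi_0|^2-|\Psi_1|^2\approx2u/g$. The transfer is then complete at $u=-g/2$. The autoresonance threshold [14] suggests that a suitable sweep rate locks the strong bond and leaves the weak bond unlocked. We now prove this.

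Set

$$h=g^{-1/3},\qquad M=h^{-2},\qquad \tau=t/h,\qquad z_n=\Psi_n/h,\qquad V=hu .$$

With a prime denoting $d/d\tau$, equation (1) becomes

$$iz_n'=\nu_nz_n+T_n,\qquad \nu_n=(-1)^nV-|z_n|^2,\qquad T_n=-h(J_nz_{n+1}+J_{n-1}z_{n-1}). \tag{6}$$

Here $\sum|z_n|^2=M$, so $h|z_n|\le1$ and $\|T\|_{\ell^2}\le4$.

Suppose that a half cycle begins with the soliton on the sublattice of higher potential. A translation and a reflection place the soliton on site $0$ and the strong bond on $(0,1)$. Resetting the clock, we get

$$V=\kappa M\cos\theta,\quad J_{2j}=v=1+\delta\sin\theta,\quad J_{2j+1}=w=1-\delta\sin\theta,\quad \theta=\frac{\eta\tau}{\kappa M}\in[0,\pi]. \tag{7}$$

Write $\langle x\rangle=(1+x^2)^{1/2}$, and let $d$ be $2V$ or $2V\pm M+O_*(1)$. For $\kappa\ge2$ and $\frac54\le a\le2$, the integrals over a half cycle satisfy

$$\int\frac{d\tau}{\langle d\rangle^{a}}\lesssim\frac1\eta+o(1),\qquad \int\frac{w\,d\tau}{\langle d\rangle^{a}}\lesssim\frac r\eta+o(1),\qquad \int\frac{h\,d\tau}{\langle d\rangle}=o(1). \tag{8}$$

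Indeed, where $|V|\le M$ we have $|V'|\ge\eta/2$ and $w\le r$, and we integrate in $V$. Elsewhere $|d|\ge M/2$, and the half cycle lasts only $O_*(M)$.

**Proposition 1 (one step).** *There is an absolute constant $c_0\in(0,\frac14)$, and for each $K\ge1$ a constant $C_K\ge1$, such that the following holds for (6) and (7). Let $\eta\le c_0$ and $C_Kr\le c_0\eta$. Suppose that at $\theta=0$*

$$\sum_{n\ne0}|z_n|^2=O_*(1),\qquad \sup_{n\neq0}|z_n|\le K,\qquad |z_1|\le2c_0 .$$

*Then, for small $h$, we have $\sum_{n\ne0,1}|z_n|^2=O_*(1)$ throughout the half cycle, and $|z_0|\le1$ at its end. The moduli of $z_{-1}$ and $z_2$ change by at most $c_0+o(1)$. The other moduli with $n\ne0,1$ change by $o(1)$, uniformly in $n$.*

**Proposition 2 (no capture).** *Let $\kappa\ge2$ and $\mu^2=\sum_{n\ne0}|z_n|^2$, and suppose that $\mu=o(1)$ initially.*

*(i) Let $\eta\le1$ and replace $V$ by $-V$ in (7). For small $h$, we have $\mu\le K_1(\eta)$ throughout the half cycle. At its end, $|z_{-1}|\le K_2(\eta)r+o(1)$ and $\sup_{|n|\ge2}|z_n|=o(1)$.*

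*(ii) If $\eta\ge Cm^2$ and $h$ is small, then $\mu\le1$ for $m$ half cycles, for either sign of $V$.*

Proposition 1 is proved in appendices A and B, and proposition 2 in appendix C.

*Proof of theorem 1.* Fix $K\ge3$. Call a state *prepared* if $\sum_{n\neq0}|z_n|^2=O_*(1)$ and

$$|z_1|\le2c_0,\qquad \sup_{n\ge2}|z_n|=o(1),\qquad |z_{-1}|\le K-2,\qquad \sup_{n\le-2}|z_n|\le K-1+o(1).$$

The model is invariant under a shift by one site together with half a period. By proposition 1, a half cycle maps a prepared state to a prepared state centered on the next site. In particular $K$ does not grow, so the step can be repeated any fixed number of times.

In case (a), the initial state is prepared with $K=3$, and we take $c=c_0/C_3$. The strong bond joins the odd site $n_0$ to $n_0-1$, so the motion is to the left.

In case (b), apply proposition 2(i) to the first half cycle. At its end the soliton is on the higher sublattice, and the bond to its left becomes the strong one. After a reflection, the state is prepared with $K=K_1+3$, provided $K_2r\le c_0$. We choose $r_0(\eta)$ so that this condition and $C_Kr\le c_0\eta$ both hold.

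Case (c) is proposition 2(ii). Since $|\Psi_n|^2=h^2|z_n|^2$, the first estimate in (4) follows in all three cases.

For the center of mass, consider one half cycle and let $[n]$ be the point of $[-1,2]$ nearest to $n$. At both ends of the half cycle, $\sum[n]|\Psi_n|^2$ equals the position of the peak up to $O_*(h^2)$. The remainder $\sum(n-[n])|\Psi_n|^2$ changes only through currents on bonds that touch neither site $0$ nor site $1$. These currents sum to $O_*(h^2)$ and act for a time $\pi/\omega=O_*(1/h)$. The error is therefore $O_*(h)$ per half cycle. ∎

## 5. Discussion

The two theorems are compatible because the pumped state in theorem 1 does not follow a nodeless branch. During a step, the two occupied sites are nearly in antiphase. In case (b), the ground-state soliton first passes through the resonance with a loss of only $O_*(g^{-2/3})$. It emerges as a gap soliton, and is pumped from then on. There is also no conflict with the zero pumping found in [6] at $g=10$ and $\Delta=1$, where $u$ never reaches $g/2$.

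Theorem 1 requires strong dimerization. A fast drive, of the kind suggested in [6] on the basis of [18], removes this requirement through the familiar Bessel renormalization of the hopping [19].

**Corollary.** *Let $0<\delta\le1$ be arbitrary, and replace (2) by*

$$J_n=1+(-1)^n\delta\sin\omega t\,\cos2\Omega t,\qquad u=-\Delta\cos\omega t+\tfrac12\lambda\Omega\cos\Omega t .$$

*There are fixed $\lambda$, $\Delta/g$ and $\omega g^{1/3}$ for which the conclusions of theorem 1(a) and (b) hold, provided $\Omega$ is large enough in terms of $g$, $m$ and the initial state.*

*Proof.* Substitute $\Psi_n=\exp[-\frac i2(-1)^n\lambda\sin\Omega t]\,\tilde\Psi_n$. This preserves the intensities and the Kerr term. It removes the fast potential and multiplies the hoppings by $e^{\pm i\lambda\sin\Omega t}$.

Averaging over $\Omega t$ gives (1) and (2) with $J_{\rm eff}=\mathcal J_0(\lambda)$ and $\delta_{\rm eff}=\delta\mathcal J_2(\lambda)$, where $\mathcal J_j$ are the Bessel functions. The vector field is smooth on $\ell^2$ with weight $1+n^2$, with bounds independent of $\Omega$. One integration by parts and Grönwall's inequality therefore give convergence to the averaged solution on $[0,t_m]$ as $\Omega\to\infty$.

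As $\lambda$ increases from $0$ to the first zero of $\mathcal J_0$, the ratio $\delta_{\rm eff}/J_{\rm eff}$ takes every positive value. Choose it just below $1$ and apply theorem 1 in units of $J_{\rm eff}$. ∎

In particular, hoppings confined to the range $[\frac12,\frac32]$ used in [6] suffice to pump a soliton at arbitrarily large $g$.

The results have the following limits. Quantization in theorem 1 becomes exact as $g\to\infty$ over a fixed number of cycles. We make no claim about $\omega\to0$ at fixed $g$. We have not evaluated the constants $c$ and $C$. We do not claim that the lower edge of the pumping window, or the number $2.94$, is optimal.

## 6. Concluding remarks

The breakdown found in [6] occurs in every Kerr chain with nearest-neighbor hopping: stable nodeless solitons cannot be pumped adiabatically once $g\ge2.94J_{\max}$. Quantized transport obeys no such bound. Phase locking carries a soliton through the same Rice–Mele lattice by one cell per cycle, with an error that vanishes as the nonlinearity grows. This answers the question of [6] about the strongly nonlinear regime.

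It would be useful to find the optimal constant in theorem 2, and the weakest dimerization for which theorem 1 holds without a fast drive. The reversal of the direction of transport offers a direct experimental signature of the new regime.

## Appendix A. Adiabatic following in a forced nonlinear dimer

Assume (7) with $\kappa\ge2$, and consider

$$\begin{aligned}ix_0'&=(V-|x_0|^2+e_0)x_0-hvx_1+F_0,\\ ix_1'&=(-V-|x_1|^2+e_1)x_1-hvx_0+F_1,\end{aligned} \tag{A.1}$$

where the $e_j$ are real. Define the Bloch vector $\mathbf S=(X,Y,Z)$ by $X+iY=2\bar x_0x_1$ and $Z=|x_0|^2-|x_1|^2$. Let $N=|\mathbf S|$, and assume that $N_0=N(0)=M+O_*(1)$. Put

$$k=2hv,\qquad \sigma=N_0-2|V|,\qquad \Phi=\sum_{j=0,1}\big[(1+|x_j|)|F_j|+\langle\sigma\rangle^{1/8}|e_j|\big].$$

Then $|N'|\le2\Phi$. We also have $|V'|\le\eta$, $|V''|\le\eta\theta'$, $|k'|\le k\theta'$ and $|k''|\le k\theta'^2$, with $\theta'\lesssim\eta/\langle\sigma\rangle$.

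Without forcing, the equation of motion is

$$\mathbf S'=(-k,0,2V-Z)\times\mathbf S,$$

and the energy is $H=-kX+2VZ-Z^2/2$. There is a unique $\alpha\in(0,\pi)$ with

$$2V=N\cos\alpha+k\cot\alpha, \tag{A.2}$$

since the right side is decreasing in $\alpha$. Set

$$\mathbf S_*=N(-\sin\alpha,0,\cos\alpha),\qquad b=\frac{k}{\sin\alpha},\qquad \xi=Z-Z_*,\qquad Q=\frac{|\mathbf S-\mathbf S_*|^2}{2N}.$$

Expanding $H$ gives the exact identity

$$W:=H(\mathbf S_*)-H(\mathbf S)=bQ+\tfrac12\xi^2 .$$

Thus $\mathbf S_*$ is the upper level of the dimer. We measure the deviation from it by

$$A^2=W/\langle\sigma\rangle\quad(\sigma\le0),\qquad A^2=W/\langle\sigma\rangle^{1/4}\quad(\sigma\ge0).$$

Finally, let $Z_c$ be the point of $[-N_0,N_0]$ nearest to $2V$.

**Lemma.** *Let $\eta$ be below a small absolute constant, and let $h$ be small. On any interval $[0,\tau_1]$ where $A\le1$ and $\int_0^{\tau_1}\Phi\le\frac12$,*

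$$A(\tau)\lesssim A(0)+\eta+\int_0^\tau\Phi,\qquad |Z-Z_c|\lesssim\langle\sigma\rangle^{1/8}. \tag{A.3}$$

*Proof.* The hypothesis gives $|N-N_0|\le1$, so $Nk^2\asymp1$. Fix a large absolute constant $L$. In each of the regions $\sigma\le L$ and $\sigma\ge L$, we construct a function $I$ such that

$$I+C'\eta^2\asymp(A+\eta)^2,\qquad |I'|\lesssim\eta\langle\sigma\rangle^{-5/4}(A+\eta)^2+(A+\eta)\Phi, \tag{A.4}$$

with $C'$ absolute. The boundary $\sigma=L$ is crossed at most twice. The first estimate in (A.3) then follows from (8) and Grönwall's inequality for $(I+C'\eta^2)^{1/2}$.

*The region $\sigma\le L$.* Equation (A.2) gives

$$b|\cos\alpha|=-\sigma+(N_0-N)+N(1-|\cos\alpha|),$$

and the last term is $\asymp N\sin^2\alpha\asymp b^{-2}$. This forces $b\gtrsim1$. It follows that

$$\sin\alpha\lesssim h,\qquad b\asymp\langle\sigma\rangle,\qquad W/b\asymp A^2,\qquad |\mathbf S-\mathbf S_*|\lesssim A/h .$$

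Let $P=-X\cos\alpha-Z\sin\alpha$, which is a component of $\mathbf S-\mathbf S_*$. Then $\xi=-P\sin\alpha-Q\cos\alpha$, so $|\xi|\lesssim A$. In particular $Z-Z_c=O(1)$.

Differentiating (A.2) gives

$$\alpha'=-\frac{kb\,(2V'-k'\cot\alpha-N'\cos\alpha)}{Nk^2+b^3}, \tag{A.5}$$

where $|k'\cot\alpha|\le\theta'b\lesssim\eta$. Let $s$ be the expression for $\alpha'/b$ with the $N'$ term omitted. Then

$$|b'|\lesssim\eta+\Phi,\qquad |s|\lesssim h\eta b^{-3},\qquad |s'|\lesssim h\eta(\eta+\Phi)b^{-3}.$$

Without forcing, the equations of motion give

$$Q'=\xi Y\sin\alpha-\alpha'P,\qquad \xi'=(N\alpha'-bY)\sin\alpha,\qquad Y'=-bP-\xi X .$$

Hence $I=W/b-sY$ obeys

$$I'=-s'Y+s\,\xi\,(X-X_*)-\frac{b'\xi^2}{2b^2}=O\big(\eta b^{-2}(A+\eta)^2\big).$$

Since $|X+iY|\lesssim1/h$, the forcing adds $O(\Phi/h)$ to $\mathbf S'$ and $O(\Phi)$ to $Z'$ and $N'$. By (A.5), it adds $O(\Phi/h)$ to $\mathbf S_*'$ and $O(\Phi)$ to $Z_*'$. Its contribution to $I'$ is therefore $O((A+\eta)\Phi)$. Finally $|sY|\lesssim\eta A$, so (A.4) holds.

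*The region $\sigma\ge L$.* Write $X+iY=-Re^{i\phi}$, with $R=(N^2-Z^2)^{1/2}$ and $|\phi|\le\pi$. Equation (A.2) reads $Z_*=2V+kR_Z(Z_*)$, and

$$W=\tfrac12\xi^2+kR(Z)(1-\cos\phi)+k\big[R(Z_*)+R_Z(Z_*)\xi-R(Z)\big].$$

All three terms are nonnegative, because $R$ is concave.

We have $|Z_*|\le2|V|$ and $|\xi|\lesssim A\sigma^{1/8}$. For large $L$, this gives $N-|Z|\ge\sigma/2$ and $|Z_*-2V|\lesssim\sigma^{-1/2}$. The second estimate in (A.3) follows.

In this range $kR\asymp\sigma^{1/2}$, and its derivatives of order $j$ in $(Z,N)$ are $O(\sigma^{1/2-j})$. Consequently $|\phi|\lesssim A\sigma^{-1/8}$.

Now let $s$ denote the time derivative of $Z_*$ at fixed $N$:

$$s=\frac{2V'+k'R_Z}{1-kR_{ZZ}}=2V'+O(\eta\sigma^{-3/2}),\qquad |s'|\lesssim\eta^2/\sigma+\Phi .$$

The equations of motion, including the forcing, are

$$\xi'=W_\phi-s+O(\Phi),\qquad \phi'=-W_\xi+O(\sigma^{-1/8}\Phi). \tag{A.6}$$

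Put $\Lambda=k(N_0^2-4V^2)^{1/2}\asymp\sigma^{1/2}$ and $\ell=\Lambda'/\Lambda$. Then $|\ell|\lesssim\eta/\sigma$ and $|\ell'|\lesssim\eta^2/\sigma^2$. Write $W=\frac12\xi^2+\frac12\Lambda\phi^2+\Pi$, where

$$\Pi=\Lambda\big(1-\cos\phi-\tfrac12\phi^2\big)+\big(kR(Z)-\Lambda\big)(1-\cos\phi)+k\big[R(Z_*)+R_Z(Z_*)\xi-R(Z)\big].$$

The three terms of $\Pi$ are $O(\sigma^{1/2}\phi^4)$, $O(\sigma^{-3/8}\phi^2)$ and $O(\sigma^{-3/2}\xi^2)$. The derivative bounds on $kR$ give

$$|\Pi|+|\xi\Pi_\xi|+|\phi\Pi_\phi|\lesssim A^2,\qquad |\partial_\tau\Pi|\lesssim A^2(\eta/\sigma+\Phi),$$

where $\partial_\tau$ is taken at fixed $\xi$ and $\phi$. Without forcing, we obtain

$$\begin{aligned}W-s\phi&=\tfrac12\xi^2+\tfrac12\Lambda\phi^2+O(A^2+\eta A),\\ (W-s\phi)'&=\tfrac12\ell\Lambda\phi^2+O\big(\eta\sigma^{-1}(A^2+\eta A)\big),\\ (\xi\phi)'&=\Lambda\phi^2-\xi^2+O(A^2+\eta A).\end{aligned}$$

Define

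$$I=\Lambda^{-1/2}\big(W-s\phi-\tfrac14\ell\,\xi\phi\big).$$

The leading terms in $\Lambda^{1/2}I'$ cancel:

$$\tfrac12\ell\Lambda\phi^2-\tfrac14\ell(\Lambda\phi^2-\xi^2)-\tfrac14\ell(\xi^2+\Lambda\phi^2)=0 .$$

What remains of $I'$ is $O(\eta\sigma^{-5/4}(A+\eta)^2)$. Moreover, $|I_\xi|\lesssim A\sigma^{-1/8}$ and $|I_\phi|\lesssim(A+\eta)\sigma^{1/8}$. By (A.6) and the bounds on $s'$ and $\partial_\tau\Pi$, the forcing adds $O((A+\eta)\Phi)$. Finally $I=\Lambda^{-1/2}W+O(\eta A)$, so (A.4) holds here too. ∎

At $\theta=0$ and $\theta=\pi$ we have $b\gtrsim M$ and $\sin\alpha\lesssim h^3$. Thus $Q=2|x_1|^2+o(1)$ at the first time and $Q=2|x_0|^2+o(1)$ at the second, with $|\xi|=Q+o(1)$ at both. If $|x_1(0)|\le1$, it follows that

$$A\lesssim|x_1|+o(1)\quad(\theta=0),\qquad |x_0|\lesssim A+o(1)\quad(\theta=\pi). \tag{A.7}$$

## Appendix B. Decoupling the dimer from the lattice

We prove proposition 1 by a near-identity change of variables that brings sites $0$ and $1$ to the form (A.1). We call the other sites *outer* sites.

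*Change of variables.* Let $D_n=\nu_{n+1}-\nu_n$ and $\chi(D)=D/(1+D^2)$. Put $\beta_0=0$, and $\beta_n=hJ_n\chi(D_n)$ for $n\neq0$. Define

$$y_n=z_n+\beta_nz_{n+1}-\beta_{n-1}z_{n-1}.$$

Substitution in (6) gives the exact equation

$$iy_n'=\nu_ny_n+a_nz_{n+1}+\bar a_{n-1}z_{n-1}+\beta_nT_{n+1}-\beta_{n-1}T_{n-1}, \tag{B.1}$$

where $a_n=\beta_nD_n-hJ_n+i\beta_n'$. Thus $a_0=-hv$. Since $|J_n'|\lesssim h^2$, the other bonds satisfy

$$|\beta_n|\le\frac{hJ_n}{\langle D_n\rangle},\qquad |a_n|\lesssim\frac{hJ_n(1+|D_n'|)}{\langle D_n\rangle^2}+\frac{h^3}{\langle D_n\rangle}. \tag{B.2}$$

A phase correction is also needed. Set

$$p=\bar z_{-1}z_0,\qquad \gamma_0=2hw\,\chi(D_{-1})^2\,{\rm Im}\,p,\qquad x_0=e^{i\gamma_0}y_0 .$$

Define $x_1=e^{i\gamma_1}y_1$ by the mirror symmetry $n\to1-n$, $V\to-V$. Abbreviate $\beta=\beta_{-1}$. Then $x_0$ satisfies (A.1) with

$$\begin{aligned}e_0&=-2\beta\,{\rm Re}\,p-\gamma_0'+\beta^2|z_{-1}|^2+h\beta w,\\ F_0&=e^{i\gamma_0}\big[\bar a_{-1}z_{-1}+h\beta(vz_{-2}+w\beta z_{-1})\big]+hv\,(x_1-e^{i\gamma_0}z_1),\end{aligned} \tag{B.3}$$

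and $x_1$ satisfies it with the mirrored expressions.

*Bootstrap assumptions.* Initially $N_0=M+O_*(1)$, and $A\lesssim c_0+o(1)$ by (A.7). We work on the maximal interval on which

$$A\le1,\qquad \int_0^\tau\Phi\le\tfrac12,\qquad |z_n|\le K+1\ \text{ on outer sites}. \tag{B.4}$$

There $|z_j|^2=|x_j|^2+O_K(1)$ for $j=0,1$. Conservation of the norm and $|N-N_0|\le1$ show that the outer intensity is $O_*(1)$.

*Detunings.* By (A.3),

$$|z_0|^2=\tfrac12(N_0+Z_c)+O_K(\langle\sigma\rangle^{1/8}),\qquad |z_1|^2=\tfrac12(N_0-Z_c)+O_K(\langle\sigma\rangle^{1/8}).$$

Hence $h|z_0||z_1|\le\min(|z_0|,|z_1|)\lesssim_K\langle\sigma\rangle^{1/2}$.

Up to $O_K(\langle\sigma\rangle^{1/8})$, the detuning $D_{-1}$ equals $2V-N_0$ for $2V\ge N_0$. It equals $V-N_0/2$ for $2|V|\le N_0$, and $2V$ for $2V\le-N_0$. Each of these has modulus at least $|\sigma|/2$. The same holds for $D_1$ by symmetry. Using also $|(|z_n|^2)'|\le2|z_n||T_n|$, we find

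$$\langle D_{\pm1}\rangle\gtrsim_K\langle\sigma\rangle,\quad |D_{\pm1}'|\lesssim_K\langle\sigma\rangle^{1/2};\qquad \langle D_n\rangle\gtrsim_K\langle V\rangle,\quad |D_n'|\lesssim_K1\quad(|n|\ge2). \tag{B.5}$$

All errors will be bounded by

$$G=w\langle\sigma\rangle^{-3/2}+h\langle\sigma\rangle^{-1}+h\langle V\rangle^{-1}.$$

By (8), $\int G\,d\tau\lesssim r/\eta+o(1)$.

*Outer sites.* The term $\nu_ny_n$ in (B.1) does not change $|y_n|$. By (B.2) and (B.5),

$$\big||y_n|'\big|\lesssim_KG\quad(n=-1,2),\qquad \big||y_n|'\big|\lesssim_Kh\langle V\rangle^{-1}\quad\text{on the other outer sites}.$$

Also $|y_n-z_n|\lesssim_Kw\langle\sigma\rangle^{-1}+h\le r+o(1)$ for $n=-1,2$, and $|y_n-z_n|\lesssim_Kh$ on the other outer sites. So $|z_{-1}|$ and $|z_2|$ change by $O_K(r/\eta)+o(1)$, and the other outer moduli change by $o(1)$.

*Forcing of the dimer.* Equation (6) gives

$$p'=-iD_{-1}p+i(\bar T_{-1}z_0-\bar z_{-1}T_0).$$

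Therefore $({\rm Im}\,p)'=-D_{-1}{\rm Re}\,p+O_K(1/h)$, while $|p|\lesssim_K1/h$. Since $1-D\chi(D)=\langle D\rangle^{-2}$, differentiating $\gamma_0$ gives

$$|\gamma_0|\lesssim_Kw\langle\sigma\rangle^{-2},\qquad \gamma_0'=-2\beta\,{\rm Re}\,p+O_K\big((w+h^2)\langle\sigma\rangle^{-2}\big).$$

The first two terms of $e_0$ in (B.3) thus cancel to leading order, and

$$\begin{aligned}|e_0|&\lesssim_Kw\langle\sigma\rangle^{-2}+h^2\langle\sigma\rangle^{-1},\\ |F_0|&\lesssim_Khw\langle\sigma\rangle^{-3/2}+h^2\langle\sigma\rangle^{-1}+hw|z_1|\langle\sigma\rangle^{-2}.\end{aligned}$$

Now use $h(1+|x_0|)\lesssim1$ and $h(1+|x_0|)|z_1|\lesssim_K\langle\sigma\rangle^{1/2}$. For small $h$ we also have $h\langle\sigma\rangle^{1/8}\le1$. Together with the mirrored estimates, these give $\Phi\lesssim_KG$.

*Closing the argument.* Choose $C_K$ so that $\int\Phi$ and the changes of $|z_{-1}|$ and $|z_2|$ are all at most $C_Kr/\eta+o(1)\le c_0+o(1)$. The lemma then gives $A\lesssim c_0+o(1)$, with an absolute constant.

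For a small absolute $c_0$ and small $h$, all three bounds in (B.4) hold with a margin. They therefore persist until $\theta=\pi$. There (A.7) gives $|z_0|\lesssim c_0+o(1)$, which is at most $1$. This proves proposition 1. ∎

## Appendix C. Passage through resonance without capture

To prove proposition 2, we use (B.1) with $\beta_n=hJ_n\chi(D_n)$ on every bond, including $n=0$. Put $d=2V-M$. Conservation of the norm gives

$$D_{-1}=d+\mu^2+|z_{-1}|^2,\qquad -D_0=d+\mu^2+|z_1|^2. \tag{C.1}$$

Equation (6) gives $|(\mu^2)'|\lesssim\mu$ and $|D_n'|\lesssim\eta+\mu$. On all other bonds, $D_n=\pm2V+O(\mu^2)$.

We argue on an interval where $\mu$ is bounded independently of $h$. The bounds obtained below extend this interval by continuity. By (B.1), (B.2) and (8), the $\ell^2$ norm of $(z_n)_{|n|\ge2}$ stays $o(1)$.

*(i)* Let $(J,D)$ stand for $(v,D_0)$ at site $1$ and for $(w,D_{-1})$ at site $-1$. Then

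$$\big||y_{\pm1}|'\big|\lesssim\frac{J(1+\mu)}{\langle D\rangle^2}+\text{terms with integral }o(1),\qquad |y_{\pm1}-z_{\pm1}|\le\frac J{\langle D\rangle}+o(1). \tag{C.2}$$

Here $d$ increases with time. Put $L_1=C_1/\eta$, with $C_1$ a large absolute constant, and divide the half cycle into three stages.

While $d\le-L_1$ and $\mu\le1$, we have $|D|\ge|d|/2$. Integrating (C.2) gives $\mu\lesssim1/(\eta L_1)+o(1)$. So $\mu\le\frac12$ throughout this stage.

The stage $|d|\le L_1$ lasts a time $O(L_1/\eta)$. Since $|\mu'|\lesssim1$, we have $\mu\lesssim\eta^{-2}$ during it.

For $d\ge L_1$, equation (C.1) gives $|D|\ge d$, whatever the value of $\mu$. On this stage $\int d^{-2}d\tau\lesssim1$. Grönwall's inequality applied to (C.2) then gives $\mu\le K_1$, with $K_1\lesssim\eta^{-2}$.

With this bound, $\langle D_{-1}\rangle\gtrsim_\eta\langle d\rangle$ over the whole half cycle. Equations (C.2) and (8) now give $|z_{-1}|\le K_2(\eta)r+o(1)$.

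*(ii)* For $\eta\ge1$, replace $\chi$ by $D/(\eta+D^2)$. Then

$$1-D\chi=\frac{\eta}{\eta+D^2},\qquad \Big|\frac{d\chi}{dD}\Big|\le\frac1{\eta+D^2},\qquad |\chi|\le\min\big(\eta^{-1/2},\langle D\rangle^{-1}\big).$$

While $\mu\le1$, we have $|D'|\lesssim\eta$ and $|D|=|d|+O(1)$. The estimates (C.2) become

$$\big||y_{\pm1}|'\big|\lesssim\frac{\eta}{\eta+d^2}+\text{terms with integral }o(1),\qquad |y_{\pm1}-z_{\pm1}|\lesssim\eta^{-1/2}+o(1).$$

The integral of $\eta/(\eta+d^2)$ over a half cycle is $O(\eta^{-1/2})+o(1)$. Hence $\mu\lesssim m\eta^{-1/2}+o(1)$ during $m$ half cycles. This is below $1$ when $\eta\ge Cm^2$ with $C$ large. ∎
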